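\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\seq}{\vartriangleright}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Val}{\mathbb{V}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\MQST}{\mathcal{MQST}}
\newcommand{\STA}{\mathcal{STA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\Unb}{\mathrm{Inf}}
\newcommand{\Lg}{\mathrm{Large}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\Sent}{\mathrm{Sent}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Induction and the loss of classical theorems in first-order $\mathrm{ST}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

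\begin{abstract}
Strict-Tolerant Logic ($\ST$) is meant to accommodate transparent truth and vague predicates by giving up classical metainferences while keeping all classical theorems. We show that this division breaks down in the presence of mathematical induction. We extend a strongly complete calculus for first-order $\ST$, due to Paoli and P\v{r}enosil, with classical arithmetic, transparent and compositional truth, and induction for all formulas. The resulting calculus proves ``if $P$ is infinite, then $P$ has an $\alpha$-large finite subset'' exactly for $\alpha<\omega^{\omega^\omega}$, even if every arithmetical truth is an axiom. Classical logic derives this statement from induction for all $\alpha<\varepsilon_0$. Moreover, no finite set of sound schematic principles, of whatever finite metainferential level, allows $\ST$ to catch up with classical logic: Cut on the sentence $\forall x\,(Px\lor\neg Px)$ always remains inadmissible, already for sequents in which the truth predicate does not occur.
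\end{abstract}

\maketitle

\section{Introduction}

The attraction of Strict-Tolerant Logic ($\ST$) as a response to the paradoxes of truth and vagueness is that it seems to ask for very little. Its valid sequents are those of classical logic, and they stay valid when a transparent truth predicate is added \cite{CERV1,CERV2,Ripley}. What is given up is Cut, a rule for passing from sequents to sequents. Critics have stressed that at the level of such \emph{metainferences} $\ST$ behaves like the Logic of Paradox \cite{BRT,DP}. The defender of $\ST$ has a ready answer: no classical \emph{theorem} has been lost, so classical mathematics can go on as before.

Paoli and P\v{r}enosil \cite{PP} have recently supplied first-order $\ST$ with calculi that derive all of its locally valid metainferences, using elimination rules to regain part of the strength of Cut. This makes it possible to put the defender's answer to a fair test. Mathematics proceeds from axioms, and the step from $\seq\varphi$ and $\varphi\seq\psi$ to $\seq\psi$ is a Cut. If the axiom $\varphi$ is purely arithmetical, that Cut is harmless. Induction, however, applies to every predicate, vague and paradoxical ones included, and its instances need only be tolerantly true. The classical consequences of induction are still satisfied by all $\ST$-models built on the standard natural numbers. The question is whether they can be proved.

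The closest earlier work concerns the theory of truth $\mathrm{PKF}$, which is also based on Kleene's valuation scheme. Halbach and Horsten \cite{HH} showed that it is weaker than its classical counterpart $\mathrm{KF}$, and Halbach and Nicolai \cite{HN} traced the difference to induction. Gentzen's proof of transfinite induction does not go through in $\mathrm{PKF}$, although it can be restored by adding a conditional \cite{FND}. Non-transitive calculi for arithmetic and truth are studied in \cite{Dittrich}. The results on $\mathrm{PKF}$ do not answer our question. From the standpoint of $\ST$, the missing rule of transfinite induction is one more metainference. The \emph{sequents} expressing transfinite induction remain provable for every ordinal below $\varepsilon_0$ (Lemma~\ref{ti}).

In this paper we show that theorems are lost all the same, and that no finite set of schematic rules prevents this. We add arithmetic, truth and unrestricted induction to the calculus $\MQST$ of \cite{PP}, obtaining a calculus $\STA$ (\S\,\ref{calculus}). Our test sequents say that an infinite set has a finite subset which is $\alpha$-large in the sense of Ketonen and Solovay \cite{KS}. They contain one unary predicate besides arithmetic and do not mention truth. Classically they follow from induction whenever $\alpha<\varepsilon_0$. We prove that $\STA$ derives them if and only if $\alpha<\omega^{\omega^\omega}$ (\S\,\ref{exact}). One may try to respond with stronger rules, or with metainferences of higher level as in \cite{BPS}. We prove that after adding any finite set of sound schematic principles, the truth-free theorems are still not closed under classical consequence (\S\,\ref{schemes}).

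Both results rest on an interpretation of formulas that is graded by pairs of ordinals (\S\,\ref{graded}). Its operators are modelled on the ranks that Baumgartner and Dordal \cite{BD} use for Hechler forcing, and the use of two moving parameters recalls the asymmetric interpretations of proof theory (see e.g.\ \cite{Cantini}). To our knowledge, the interpretation itself and the results derived from it are new.

\section{Strict-Tolerant Arithmetic: Its Semantics and Proof Theory}\label{calculus}

Let $\Lang_0$ be the language of arithmetic, with identity and symbols for the primitive recursive functions, and let $\PA$ be Peano Arithmetic in this language. The language $\Lang$ adds two unary predicates: $P$, about which nothing is assumed, and the truth predicate $T$. Formulas of $\Lang_0$ are \emph{arithmetical}, and formulas without $T$ are \emph{truth-free}. By $\PA(P)$ we mean classical $\PA$ with induction for all truth-free formulas. The logical symbols are $\neg,\land,\lor,\forall,\exists$, and $\varphi\to\psi$ abbreviates $\neg\varphi\lor\psi$. We keep free and bound variables apart, and we identify numbers with their numerals.

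Throughout, $\mathsf{A}$ is a fixed set of true arithmetical sentences which includes the axioms of $\PA$. Our results hold for every choice of $\mathsf{A}$, including the set of all arithmetical truths.

An \emph{$\ST$-model} is a first-order structure whose predicates take values in $\{0,\half,1\}$. Negation is interpreted by $1-x$, while $\land,\forall$ are interpreted by minima and $\lor,\exists$ by maxima. A \emph{sequent} $\Gamma\seq\Delta$ is a pair of finite sets of formulas. It is \emph{satisfied} under an assignment unless all of $\Gamma$ has value $1$ and all of $\Delta$ has value $0$. A model satisfies a sequent if every assignment does. We write $(\Gamma\seq\Delta)\sqcup(\Pi\seq\Sigma)$ for $\Gamma,\Pi\seq\Delta,\Sigma$.

\subsection{Presentation of the calculus}

All our rules have the following format. An \emph{inference} has a conclusion $S$ and finitely many premises. The $i$th premise consists of a sequent $S_i$, a finite set $X_i$ of sequents and a list $\bar y_i$ of eigenvariables, the last two possibly empty. Given derivations of all the $S_i$, one infers $S$ and discharges the assumptions $X_i$ from the $i$th derivation. The variables $\bar y_i$ may not be free in $S$ or in the remaining open assumptions of that derivation. We display a premise with $X_i=\{S'\}$ as $[S']\cdots S_i$. A sequent is \emph{provable} if it has a derivation without open assumptions.

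A set of inferences is \emph{closed} if it is closed under renaming eigenvariables, under substituting terms for the other free variables, and under adding a context $C$, i.e.\ replacing every sequent $S'$ of the inference by $S'\sqcup C$. The terms and the context must not contain eigenvariables.

The calculus $\MQST$ of \cite{PP} has the axioms $\varphi,\Gamma\seq\Delta,\varphi$ and the usual invertible left and right rules for $\neg,\land,\lor$, each of which may be applied in both directions. Its left rules for the quantifiers are
\begin{gather*}
\frac{\varphi(t),\Gamma\seq\Delta}{\forall x\,\varphi,\Gamma\seq\Delta}\;(\forall\mathrm{LI})
\qquad
\frac{\forall x\,\varphi,\Gamma\seq\Delta\qquad[\varphi(y),\Gamma\seq\Delta]\cdots S}{S}\;(\forall\mathrm{LE})
\\[1ex]
\frac{\varphi(y),\Gamma\seq\Delta}{\exists x\,\varphi,\Gamma\seq\Delta}\;(\exists\mathrm{LI})
\qquad
\frac{\exists x\,\varphi,\Gamma\seq\Delta}{\varphi(t),\Gamma\seq\Delta}\;(\exists\mathrm{LE})
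\end{gather*}
where $y$ is an eigenvariable, not free in $\Gamma$, $\Delta$ or the quantified formula. The four right rules are dual. Contraction is implicit in our use of sets. For convenience we also take Weakening and proof by cases as primitive:
\[
\frac{S}{S\sqcup S'}\;(\mathrm{WK})
\qquad
\frac{S_1\sqcup S_2\qquad[S_1]\cdots S\qquad[S_2]\cdots S}{S}\;(\mathrm{CASES})
\]

To state the rules for truth, we use the customary dot notation for operations on codes. The \emph{truth triples} $(\theta,\chi,\chi')$ are
\begin{gather*}
\bigl(0=0,\ T\code{\varphi(\dot x_1,\dots,\dot x_n)},\ \varphi(x_1,\dots,x_n)\bigr)\quad\text{for every $\Lang$-formula $\varphi$},\\
\bigl(\Sent(x),\ T(\dot\neg x),\ \neg Tx\bigr),\qquad
\bigl(\Sent(x)\land\Sent(y),\ T(x\mathbin{\dot\land}y),\ Tx\land Ty\bigr),\\
\bigl(\Sent(\dot\forall v\,x),\ T(\dot\forall v\,x),\ \forall y\,T(x[v\mapsto\dot y])\bigr),\qquad
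\bigl(\mathrm{ClTerm}(x),\ T(\dot Px),\ P(\mathrm{val}(x))\bigr),
\end{gather*}
together with their analogues for $\lor$, $\exists$, $T$ and $=$.

\begin{definition}
The calculus $\STA$ is the least closed set of inferences which contains the rules above and the following ones:
\begin{itemize}
\item \textup{(AR)} the axioms $\seq t=t$, and $\seq\varphi$ for $\varphi\in\mathsf{A}$;
\item \textup{(EQ)} from $\seq t=t'$ and $S(t)$ infer $S(t')$;
\item \textup{(ACUT)} from $\seq\varphi$ and $\varphi\seq{}$ infer the empty sequent, for arithmetical $\varphi$;
\item \textup{(TR)} for a truth triple $(\theta,\chi,\chi')$, and given the side premise $\seq\theta$, infer either of $\seq\chi$ and $\seq\chi'$ from the other, and either of $\chi\seq{}$ and $\chi'\seq{}$ from the other;
\item the rule of induction, for an arbitrary sequent $S(y)$ and with eigenvariable $y$:
\[
\frac{S(0)\qquad[S(y)]\cdots S(y+1)}{S(t)}\;(\mathrm{IND})
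\]
\end{itemize}
\end{definition}

Gentzen's induction rule, which leads from $\varphi(y)\seq\varphi(y+1)$ to $\varphi(0)\seq\varphi(t)$, is not an option for $\ST$. It is the Sorites, and it fails for a predicate with successive values $1,\half,0,0,\dots$. Any sound schematic alternative to (IND) is covered by \S\,\ref{schemes}.

\subsection{Soundness and completeness}

An inference \emph{holds} in an $\ST$-model if for every assignment which fails to satisfy $S$, there are an $i$ and a $\bar y_i$-variant of the assignment which satisfies all of $X_i$ but not $S_i$. A relation on an $\ST$-model is \emph{strict} if it consists of the tuples at which some $\Lang$-formula, possibly with parameters, has value $1$. Strict relations are closed under finite unions and intersections and under both quantifiers.

\begin{definition}
An \emph{$\STA$-model} is an $\ST$-model for $\Lang$ such that:
\begin{enumerate}
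\item its arithmetical part is a two-valued model of $\mathsf{A}$ in which $=$ is identity;
\item for each truth triple, $\chi$ and $\chi'$ have the same value whenever $\theta$ is true;
\item every strict set which contains $0$ and is closed under successor is the whole domain.
\end{enumerate}
\end{definition}

By Kripke's construction \cite{Kripke}, every three-valued interpretation of $P$ on $\N$ extends to an $\STA$-model.

\begin{lemma}\label{complete}
Let $\mathcal{R}$ be a closed set of inferences, possibly empty. A sequent is provable in $\STA+\mathcal{R}$ if and only if it is satisfied by every $\STA$-model in which the inferences in $\mathcal{R}$ hold.
\end{lemma}

\begin{proof}
The rule (IND) holds in a model exactly when the complements of strict sets obey induction. Given (1), this is equivalent to (3), because if induction fails for a set $Z$ which omits $b$, then it also fails for $\{x\mid\max(b-x,0)\notin Z\}$. The other rules clearly hold in $\STA$-models, and soundness follows by induction on derivations. Conversely, an $\ST$-model in which the rules of $\STA$ hold becomes an $\STA$-model once it is factored by the congruence $=$. So it suffices to refute a given unprovable sequent $C_0$ in an $\ST$-model in which all the inferences hold.

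We build finite sets of sequents $\emptyset=Y_0\subseteq Y_1\subseteq\cdots$ and successive weakenings $C_n$ of $C_0$ such that $Y_n\nvdash C_n$. Each of the following countably many tasks is attended to infinitely often.
\begin{itemize}
\item For a sequent $S$: add $S$ to $Y_n$ if $Y_n,S\nvdash C_n$, and otherwise replace $C_n$ by $C_n\sqcup S$. In the latter case $Y_n\nvdash C_n\sqcup S$ by (CASES).
\item For an inference such that $C_n$ is a weakening of its conclusion: choose fresh eigenvariables and an $i$ with $Y_n,X_i\nvdash C_n\sqcup S_i$, add $X_i$ to $Y_n$, and replace $C_n$ by $C_n\sqcup S_i$. If there were no such $i$, then (CASES) would yield every premise of the inference with the context $C_n$ added, whence $Y_n\vdash C_n$.
\end{itemize}
Let $Y=\bigcup_nY_n$. A sequent lies outside $Y$ exactly when some $C_n$ is a weakening of it. Hence $Y$ omits $C_0$ and the empty sequent, and $S\sqcup S'\in Y$ if and only if $S\in Y$ or $S'\in Y$. Moreover, if the conclusion of an inference lies outside $Y$, then $X_i\subseteq Y$ and $S_i\notin Y$ for some $i$ and some choice of eigenvariables.

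Give $\varphi$ the value $1$ if $(\varphi\seq{})\notin Y$, the value $0$ if $({}\seq\varphi)\notin Y$, and the value $\half$ otherwise. The first two cases exclude each other since $(\varphi\seq\varphi)\in Y$. By the introduction and elimination rules, these values obey the clauses of an $\ST$-model whose domain is the set of terms. For instance, if $(\forall x\,\varphi\seq{})\in Y$, then $(\forall\mathrm{LE})$ with the empty conclusion provides a $y$ with $(\varphi(y)\seq{})\in Y$, and $(\forall\mathrm{LI})$ gives the converse for any term. Under the identity assignment this model satisfies exactly the members of $Y$. Since assignments in it are substitutions, all the inferences hold in it.
\end{proof}

We can now see why transfinite induction does not separate $\STA$ from classical logic. Let $\prec$ be the standard ordering of the notations for ordinals below $\varepsilon_0$.

\begin{lemma}\label{ti}
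For every $\Lang$-formula $\varphi$ and every $\alpha<\varepsilon_0$, $\STA$ proves
\[
\forall\xi\,\bigl(\forall\eta\prec\xi\;\varphi(\eta)\to\varphi(\xi)\bigr)\seq\forall\xi\prec\alpha\;\varphi(\xi).
\]
\end{lemma}

\begin{proof}
Suppose that the antecedent has value $1$ in an $\STA$-model. If no $\varphi(\eta)$ with $\eta\preceq\xi$ has value $0$, then all of them have value $1$. So $\psi(\xi):=\forall\eta\preceq\xi\;\varphi(\eta)$ is two-valued, and its extension is progressive. Every set classically definable from $\psi$ is strict, so Gentzen's proof applies to $\psi$ and gives the succedent the value $1$.
\end{proof}

\subsection{Large sets}

A \emph{notation system} is a primitive recursive well-order $\prec$ with least element $0$, together with a primitive recursive function $a[m]$, such that:
\begin{itemize}
\item $\PA$ proves that $\prec$ is linear, that $0[m]=0$, and that $a[m]\prec a$ for $a\neq0$;
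\item if $b\prec a$, then $b\preceq a[m]$ for all sufficiently large $m$.
\end{itemize}
We write $|a|$ for the ordinal denoted by $a$. Ordinals below $\varepsilon_0$ are identified with their notations in Cantor normal form, where $(\delta+1)[m]=\delta$, $(\delta+\omega^{\xi+1})[m]=\delta+\omega^\xi\cdot m$, and $(\delta+\omega^\xi)[m]=\delta+\omega^{\xi[m]}$ for limit $\xi$.

For a finite set $s=\{m_1<\dots<m_k\}$ let $a[s]:=a[m_1]\cdots[m_k]$. Following \cite{KS}, call $s$ \emph{$a$-large} if $a[s]=0$. We put
\begin{gather*}
\Unb:=\forall x\,\exists y\,(x<y\land Py),\qquad\EM:=\forall x\,(Px\lor\neg Px),\\
\Lg_a:=\exists s\,\bigl(a[s]=0\land\forall y\,(y\in s\to Py)\bigr),
\end{gather*}
and we write $L_a$ for the sequent $\Unb\seq\Lg_a$.

Recall that a model of $\PA(P)$ together with its definable sets is a model of the second-order theory $\ACA$ \cite{Simpson}. In $\ACA$, if $P=\{m_1<m_2<\cdots\}$ has no $a$-large subset, then $a,a[m_1],a[m_1][m_2],\dots$ is an infinite descending sequence. Thus
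\begin{equation}\label{wo}
\ACA\text{ proves that }\Unb\to\Lg_a\text{ holds if $\prec$ is well-founded below $a$.}
\end{equation}

\begin{lemma}\label{classical}
For every $\alpha<\varepsilon_0$, $\PA(P)$ proves $\Unb\to\Lg_\alpha$, and $\STA$ proves both $\seq\EM$ and $\EM,\Unb\seq\Lg_\alpha$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{wo}) and Gentzen's well-ordering proof. The sentence $\EM$ never has value $0$. If it has value $1$ in an $\STA$-model, then the truth-free part of the model is a classical model of $\PA(P)$. Now apply Lemma~\ref{complete}.
\end{proof}

\section{The Graded Interpretation}\label{graded}

To refute $L_a$, the numbers which are strictly $P$ must form an infinite set, while the numbers which are tolerantly $P$ must include no $a$-large set. This is impossible on $\N$, but it can be simulated. We let one player make far-out numbers strictly $P$, for $\alpha$ steps, and another make far-out numbers borderline, for $\beta$ steps. The first player makes $P$ look infinite, and the bounds keep $a$-large sets from appearing. As long as $\alpha\leq\beta$, whatever survives the moves of the second player also survives those of the first. Each inference will be paid for by moving $\alpha$ and $\beta$ closer together.

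\subsection{Two rank operators}

Let $\Val$ be the set of all \emph{valuations} $c\colon\N\to\{0,\half,1\}$, ordered by information: $c\leq d$ if $c(n)\in\{\half,d(n)\}$ for all $n$. An \emph{upset} is an upward closed subset of $\Val$. It is \emph{finitely determined} if membership in it depends on a fixed finite set of coordinates. Let $c^m$ and $c_m$ be the results of resetting $c(m)$ to $1$ and to $\half$, respectively. Note that $c_m\leq c$ and $c_m\leq c^m$.

For an upset $U$, we define by recursion on the ordinal $\alpha$:
\begin{align*}
\Diamond_\alpha U&:=U\cup\Bigl\{c\Bigm| c^m\in\bigcup_{\gamma<\alpha}\Diamond_\gamma U\text{ for infinitely many }m\Bigr\},\\
\Box_\alpha U&:=U\cap\Bigl\{c\Bigm| c_m\in\bigcap_{\gamma<\alpha}\Box_\gamma U\text{ for almost all }m\Bigr\}.
\end{align*}
Here ``almost all'' means all but finitely many. In particular, $\Diamond_0U=\Box_0U=U$.

\begin{lemma}\label{ranks}
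Let $U,V$ be upsets.
\begin{enumerate}
\item $\Diamond_\alpha U$ and $\Box_\alpha U$ are upsets, monotone in $U$. If $\alpha\leq\beta$, then
\[
\Box_\beta U\subseteq\Box_\alpha U\subseteq U\subseteq\Diamond_\alpha U\subseteq\Diamond_\beta U,
\]
with equality throughout if $U$ is finitely determined.
\item $\Diamond_\alpha(U\cup V)=\Diamond_\alpha U\cup\Diamond_\alpha V$ and $\Box_\alpha(U\cap V)=\Box_\alpha U\cap\Box_\alpha V$.
\item $\Diamond_\alpha\Diamond_\beta U\subseteq\Diamond_{\beta+\alpha}U$ and $\Box_{\beta+\alpha}U\subseteq\Box_\alpha\Box_\beta U$.
\item $\Box_\alpha(U\cup V)\subseteq U\cup\Box_\alpha V$.
\item $\Box_\beta U\cap\Diamond_\alpha V\subseteq\Diamond_\alpha(U\cap V)$ whenever $\alpha\leq\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
All parts are proved by induction on $\alpha$. Part (1) uses the monotonicity of $c\mapsto c^m$ and $c\mapsto c_m$, and part (2) the fact that a union of two finite sets is finite.

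(3) Let $c\in\Diamond_\alpha\Diamond_\beta U$. If $c\in\Diamond_\beta U$, we are done. Otherwise, for infinitely many $m$ there is $\gamma<\alpha$ with $c^m\in\Diamond_\gamma\Diamond_\beta U\subseteq\Diamond_{\beta+\gamma}U$, and $\beta+\gamma<\beta+\alpha$. The second inclusion is dual.

(4) Let $c\in\Box_\alpha(U\cup V)$ and $c\notin U$. Then $c\in V$, and no $c_m$ belongs to $U$, since $c_m\leq c$. For almost all $m$ we have $c_m\in\Box_\gamma(U\cup V)$ for every $\gamma<\alpha$, and thus $c_m\in\Box_\gamma V$ by the inductive hypothesis. So $c\in\Box_\alpha V$.

(5) Let $c\in\Box_\beta U\cap\Diamond_\alpha V$. Then $c\in U$, so we are done if $c\in V$. Otherwise, for infinitely many $m$ there is $\gamma<\alpha$ such that both $c^m\in\Diamond_\gamma V$ and $c_m\in\Box_\gamma U$. Since $c_m\leq c^m$, also $c^m\in\Box_\gamma U$, and the inductive hypothesis yields $c^m\in\Diamond_\gamma(U\cap V)$.
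\end{proof}

\subsection{Graded sets}

\begin{definition}
A \emph{level} is a pair $(\alpha,\beta)$ of countable ordinals with $1\leq\alpha\leq\beta$. A \emph{graded set} $U$ assigns an upset $U_{\alpha,\beta}$ to each level, in such a way that $U_{\alpha,\beta}\subseteq U_{\alpha',\beta'}$ whenever $\alpha\leq\alpha'\leq\beta'\leq\beta$. For a countable ordinal $e\geq1$, we write $U\sqsubseteq_eV$ if
\[
U_{\alpha,\,\beta\cdot e}\subseteq V_{\alpha\cdot e,\,\beta}\qquad\text{whenever }1\leq\alpha\text{ and }\alpha\cdot e\leq\beta.
\]
We write $U\equiv_eV$ if $U\sqsubseteq_eV$ and $V\sqsubseteq_eU$.
\end{definition}

We think of $e$ as the \emph{cost} of passing from $U$ to $V$. Unions, intersections and inclusions of graded sets are understood level by level, and an upset is identified with a constant graded set. We also define
\[
O_{\alpha,\beta}:=\Box_\beta\Diamond_\alpha\Box_\beta,\qquad(OU)_{\alpha,\beta}:=O_{\alpha,\beta}\,U_{\alpha,\beta}.
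\]
By Lemma~\ref{ranks}(1), $OU$ is a graded set.

The following facts will be used without comment. The relation $\sqsubseteq_1$ is inclusion, and $\sqsubseteq_e$ grows with $e$. It is preserved by $O$ and by arbitrary unions and intersections. Finally, if $U\sqsubseteq_{e^i}V\sqsubseteq_{e^j}W$ with $i,j$ finite, then $U\sqsubseteq_{e^{i+j}}W$, because for $\alpha e^{i+j}\leq\beta$ we have
\[
U_{\alpha,\,\beta e^{i+j}}\subseteq V_{\alpha e^i,\,\beta e^j}\subseteq W_{\alpha e^{i+j},\,\beta}.
\]

The next lemma is the core of the construction. Up to a finite cost, $O$ is an idempotent lattice homomorphism, and it preserves disjointness at no cost at all.

\begin{lemma}\label{core}
For all graded sets $U,V$:
\begin{enumerate}
\item $O(U\cup V)\sqsubseteq_3OU\cup OV$;
\item $OU\cap OV\sqsubseteq_3O(U\cap V)$;
\item $OOU\equiv_3OU$;
\item if $U\cap V=\emptyset$, then $OU\cap OV=\emptyset$.
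\end{enumerate}
\end{lemma}

\begin{proof}
Given a level $(\alpha,\beta)$, write $\Diamond$ for $\Diamond_\alpha$ and $\Box$ for $\Box_\beta$. For (1)--(3), assume that $\alpha\cdot3\leq\beta$, and let $O_1:=O_{\alpha,\beta\cdot3}$ and $O_2:=O_{\alpha\cdot3,\beta}$. Graded sets grow from the first of these levels to the second. It therefore suffices to prove the inclusions for fixed upsets $U,V$, with $O_1$ on the left and $O_2$ on the right. By Lemma~\ref{ranks}(1) and~(3),
\[
O_1U\subseteq\Box^i\Diamond\Box^jU\quad\text{and}\quad\Box\Diamond^i\Box U\subseteq O_2U\qquad(0\leq i,j\leq3).
\]

(1) Two applications of Lemma~\ref{ranks}(4) give $\Box\Box(U\cup V)\subseteq\Box(U\cup\Box V)\subseteq\Box U\cup\Box V$. Using this twice, with Lemma~\ref{ranks}(2) in between, we get
\[
O_1(U\cup V)\subseteq\Box\Box(\Diamond\Box U\cup\Diamond\Box V)\subseteq\Box\Diamond\Box U\cup\Box\Diamond\Box V\subseteq O_2U\cup O_2V.
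\]

(2) By Lemma~\ref{ranks}(2) and two applications of Lemma~\ref{ranks}(5),
\begin{align*}
O_1U\cap O_1V&\subseteq\Box(\Diamond\Box\Box U\cap\Box\Diamond\Box V)\subseteq\Box\Diamond(\Box\Box U\cap\Diamond\Box V)\\
&\subseteq\Box\Diamond\Diamond(\Box U\cap\Box V)\subseteq O_2(U\cap V).
\end{align*}

(3) We have $O_1O_1U\subseteq\Box\Diamond\Diamond\Box U\subseteq O_2U$ and $O_1U\subseteq\Box\Box(\Box\Diamond\Box U)\subseteq O_2O_2U$.

(4) At any level, two applications of Lemma~\ref{ranks}(5) give
\[
OU\cap OV\subseteq\Diamond\Box U\cap\Box\Diamond V\subseteq\Diamond(\Box U\cap\Diamond V)\subseteq\Diamond\Diamond(U\cap V)=\emptyset.\qedhere
\]
\end{proof}

Call a graded set $U$ \emph{stable} if $U\equiv_kOU$ for some finite $k$. Finitely determined upsets are stable, and so is every $OU$ by Lemma~\ref{core}(3). By Lemma~\ref{core}(1) and (2) and the monotonicity of $O$, finite unions and intersections of stable sets are stable.

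\subsection{Interpretation of sentences}

We assign graded sets $\sem{\varphi}$ and $\sem{\neg\varphi}$ to each $\Lang$-sentence $\varphi$. An arithmetical literal receives $\Val$ if it is true and $\emptyset$ if it is false. If the closed term $t$ denotes $n$, then
\[
\sem{Pt}=\{c\mid c(n)=1\},\qquad\sem{\neg Pt}=\{c\mid c(n)=0\}.
\]
For compound sentences, $\sem{\neg\neg\varphi}=\sem{\varphi}$ and
\begin{align*}
\sem{\varphi\land\psi}&=\sem{\varphi}\cap\sem{\psi},&\sem{\neg(\varphi\land\psi)}&=\sem{\neg\varphi}\cup\sem{\neg\psi},\\
\sem{\varphi\lor\psi}&=\sem{\varphi}\cup\sem{\psi},&\sem{\neg(\varphi\lor\psi)}&=\sem{\neg\varphi}\cap\sem{\neg\psi},\\
\sem{\forall x\,\varphi}&=O\textstyle\bigcap_n\sem{\varphi(n)},&\sem{\neg\forall x\,\varphi}&=\sem{\exists x\,\neg\varphi},\\
\sem{\exists x\,\varphi}&=O\textstyle\bigcup_n\sem{\varphi(n)},&\sem{\neg\exists x\,\varphi}&=\sem{\forall x\,\neg\varphi}.
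\end{align*}
If $t$ does not denote the code of a sentence, then $\sem{Tt}=\emptyset$ and $\sem{\neg Tt}=\Val$. If it denotes the code of the sentence $\psi$, we require
\begin{equation}\label{truth}
\sem{Tt}=O\sem{\psi},\qquad\sem{\neg Tt}=O\sem{\neg\psi}.
\end{equation}

\begin{lemma}\label{fixed}
There is an assignment which satisfies these clauses and in which $\sem{\varphi}\cap\sem{\neg\varphi}=\emptyset$ for every sentence $\varphi$.
\end{lemma}

\begin{proof}
We imitate Kripke's construction. Let a \emph{hypothesis} assign a pair of disjoint graded sets to each sentence $\psi$. Use this pair in place of $(\sem{\psi},\sem{\neg\psi})$ in (\ref{truth}). The clauses then determine all the pairs $(\sem{\varphi},\sem{\neg\varphi})$ by recursion on $\varphi$. These pairs are disjoint, by induction on $\varphi$ and Lemma~\ref{core}(4), so they form a new hypothesis. It depends monotonically on the old one, and the union of a chain of hypotheses is a hypothesis. Iterating from the empty hypothesis, we reach a fixed point.
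\end{proof}

Fix such an assignment. By induction on $\varphi$, the set $\sem{\varphi}$ is stable, and it does not change when a closed term in $\varphi$ is replaced by another with the same value. For arithmetical $\varphi$ it is $\Val$ or $\emptyset$, according as $\varphi$ is true or false.

\begin{lemma}\label{laws}
Let $U,W$ be stable and let $e\geq\omega$.
\begin{enumerate}
\item $\sem{\forall x\,\varphi}\sqsubseteq_\omega\sem{\varphi(t)}\sqsubseteq_\omega\sem{\exists x\,\varphi}$ for every closed term $t$.
\item If $U\sqsubseteq_eW\cup\sem{\varphi(n)}$ for all $n$, then $U\sqsubseteq_{e^4}W\cup\sem{\forall x\,\varphi}$.
\item If $U\cap\sem{\varphi(n)}\sqsubseteq_eW$ for all $n$, then $U\cap\sem{\exists x\,\varphi}\sqsubseteq_{e^4}W$.
\item If $(\theta,\chi,\chi')$ is a closed instance of a truth triple and $\theta$ is true, then $\sem{\chi}\equiv_{\omega^2}\sem{\chi'}$ and $\sem{\neg\chi}\equiv_{\omega^2}\sem{\neg\chi'}$.
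\end{enumerate}
\end{lemma}

\begin{proof}
Let $V:=\bigcap_n\sem{\varphi(n)}$ and $V':=\bigcup_n\sem{\varphi(n)}$. Part (1) holds because $OV\subseteq O\sem{\varphi(t)}\subseteq OV'$ and $\sem{\varphi(t)}$ is stable. The hypotheses of (2) and (3) amount to $U\sqsubseteq_eW\cup V$ and $U\cap V'\sqsubseteq_eW$. By stability and Lemma~\ref{core} we obtain, respectively,
\begin{gather*}
U\sqsubseteq_eOU\sqsubseteq_eO(W\cup V)\sqsubseteq_eOW\cup OV\sqsubseteq_eW\cup OV,\\
U\cap OV'\sqsubseteq_eOU\cap OV'\sqsubseteq_eO(U\cap V')\sqsubseteq_eOW\sqsubseteq_eW.
\end{gather*}

For (4), write $\varphi\sim\psi$ if $\sem{\varphi}\equiv_\omega\sem{\psi}$ and $\sem{\neg\varphi}\equiv_\omega\sem{\neg\psi}$. This relation is preserved by the connectives, and by the quantifiers when it holds for all numerical instances. By (\ref{truth}) and stability, $Tt\sim\psi$ whenever $t$ denotes the code of $\psi$. Now $\chi$ has the form $Tt$, where $t$ denotes the code of a sentence $\psi$. Thus $\chi\sim\psi$, and the preceding remarks show that $\chi'\sim\psi$ for each kind of triple.
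\end{proof}

For a sequent of sentences, we define the stable set
\[
\|\Gamma\seq\Delta\|:=\bigcap_{\gamma\in\Gamma}\sem{\gamma}\cap\bigcap_{\delta\in\Delta}\sem{\neg\delta}.
\]
Its members play the role of countermodels to the sequent. The next lemma shows that it is expensive to rule out all countermodels to $L_a$.

\begin{lemma}\label{expensive}
In any notation system, if $\|L_a\|\sqsubseteq_e\emptyset$, then $|a|\leq e^2\cdot2$.
\end{lemma}

\begin{proof}
Let $U_n:=\bigcup_{m>n}\sem{Pm}$. For every $c$ and every $m>n$ we have $c^m\in\sem{Pm}=\Box_\beta\sem{Pm}\subseteq\Box_\beta U_n$. Since $\alpha\geq1$ at each level, $OU_n=\Val$. Hence $\sem{\Unb}=\Val$.

For a finite set $s$, the sentence $\neg\forall y\,(y\in s\to Py)$ is interpreted by $\bigcup_{m\in s}\sem{\neg Pm}$, because $O$ fixes finitely determined upsets. Hence $\|L_a\|=\sem{\neg\Lg_a}=OD$, where $D$ is the upset of all $c$ whose \emph{support} $\{m\mid c(m)\neq0\}$ has no $a$-large subset.

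For $c$ of finite support, let $\mu(c)$ be the least ordinal $|a[s]|$ with $s$ a subset of the support. We show by induction on $\beta$ that $\mu(c)>\beta$ implies $c\in\Box_\beta D$. Since $\mu(c)>0$, we have $c\in D$. For each of the finitely many subsets $s$ of the support, $|a[s]|>\beta$, so that $|a[s\cup\{m\}]|=|a[s][m]|\geq\beta$ for almost all $m$. Thus $\mu(c_m)\geq\beta$ for almost all $m$. For these $m$, the inductive hypothesis gives $c_m\in\Box_\gamma D$ for all $\gamma<\beta$, as required.

The constant valuation $c$ with value $0$ has $\mu(c)=|a|$. If $|a|>e^2\cdot2$, it follows that
\[
c\in\Box_{e^2\cdot2}D\subseteq\Box_{e^2}\Box_{e^2}D\subseteq\|L_a\|_{1,e^2}.
\]
But $\|L_a\|\sqsubseteq_e\emptyset$, applied with $\alpha=1$ and $\beta=e$, says that this set is empty.
\end{proof}

\section{The Exact Bound for $\STA$}\label{exact}

We now compute the cost of a derivation. The rule (IND) raises the cost to the power $\omega$, and every other rule raises it to a finite power.

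\begin{lemma}\label{cost}
For every derivation in $\STA$ of a sequent $S$ from a finite set $X$ of open assumptions, there is $e<\omega^{\omega^\omega}$ such that, for every substitution $v$ of numerals for the free variables,
\[
\|S^v\|\sqsubseteq_e\bigcup_{S'\in X}\|S'^{\,v}\|.
\]
\end{lemma}

\begin{proof}
We proceed by induction on the derivation. Choose $e=\omega^{\omega^k}$, with $k$ finite, which works for all immediate subderivations. We show that $e^\omega=\omega^{\omega^{k+1}}$ works for the whole derivation. Fix $v$, omit it from the notation, and let $W$ be the stable set on the right-hand side. By the eigenvariable conditions, the inductive hypothesis gives
\[
\|S_i\|\sqsubseteq_eW\cup\bigcup_{S'\in X_i}\|S'\|
\]
for each premise of the last inference and for all numerical values of its eigenvariables.

For the identity axioms, the propositional rules in either direction, (WK), (AR), (EQ) and (ACUT), the set $\|S\|$ is included in the union of the sets $\|S_i\|$, so that $\|S\|\sqsubseteq_eW$. In the case of the identity axioms this union is empty, and the inclusion holds by Lemma~\ref{fixed}.

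For (TR), if $\theta$ is false, then $\|S\|$ is included in the set assigned to the side premise. If $\theta$ is true, Lemma~\ref{laws}(4) and the other premise give $\|S\|\sqsubseteq_{e^3}W$.

For (CASES), the two minor premises give $\|S\|\sqsubseteq_eW\cup(\|S_1\|\cap\|S_2\|)$. The major premise gives $\|S_1\|\cap\|S_2\|\sqsubseteq_eW$. Hence $\|S\|\sqsubseteq_{e^2}W$.

The rules $(\forall\mathrm{LI})$ and $(\exists\mathrm{LE})$ are handled by Lemma~\ref{laws}(1), and $(\exists\mathrm{LI})$ by Lemma~\ref{laws}(3). For $(\forall\mathrm{LE})$, let $U:=\|\Gamma\seq\Delta\|$. The minor premise gives $\|S\|\sqsubseteq_eW\cup(U\cap\sem{\varphi(n)})$ for all $n$. Hence $\|S\|\sqsubseteq_eW\cup U$, and $\|S\|\sqsubseteq_{e^4}W\cup\sem{\forall x\,\varphi}$ by Lemma~\ref{laws}(2). Together with the major premise, these yield
\[
\|S\|\sqsubseteq_{e^4}W\cup(U\cap\sem{\forall x\,\varphi})\sqsubseteq_eW.
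\]
The right rules reduce to the left ones by the clauses for negated quantifiers.

For (IND), we have $\|S(0)\|\sqsubseteq_eW$ and $W\cup\|S(n+1)\|\sqsubseteq_eW\cup\|S(n)\|$ for all $n$. Thus $\|S(n)\|\sqsubseteq_{e^{n+1}}W$, and so $\|S(t)\|\sqsubseteq_{e^\omega}W$ whatever the value of $t$.
\end{proof}

This bound is attained.

\begin{lemma}\label{attained}
If $\alpha<\omega^{\omega^\omega}$, then $\STA$ proves $L_\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{complete}, we may argue in an $\STA$-model in which $\Unb$ has value $1$. Then the set $P^+$ on which $P$ has value $1$ is unbounded. Let $G$ be the strict set of those notations $\gamma$ such that above every number there is a coded $\gamma$-large subset of $P^+$. It suffices to show that $\alpha\in G$, since $\Lg_\alpha$ then has value $1$. Clearly $0\in G$. Moreover:
\begin{enumerate}
\item[(i)] If $\gamma[m]\in G$ for all $m$, then $\gamma\in G$. Indeed, take $m\in P^+$ above the given number and follow it by a $\gamma[m]$-large set.
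\item[(ii)] If $\delta,\omega^\xi\in G$ and no exponent of $\delta$ is smaller than $\xi$, then $\delta+\omega^\xi\in G$. Indeed, take an $\omega^\xi$-large set, cut it down to its shortest $\omega^\xi$-large initial segment, and follow it by a $\delta$-large set. The result is $(\delta+\omega^\xi)$-large because $(\delta+\eta)[m]=\delta+\eta[m]$ for $0\prec\eta\preceq\omega^\xi$.
\end{enumerate}
If $\omega^\eta\in G$, then (ii) and induction on a strict set give $\omega^\eta\cdot j\in G$ for every $j$ in the model. Each $\omega^\xi[m]$ is either $0$ or of this form with $\eta\prec\xi$. By (i), therefore, the strict set
\[
J:=\{\xi\mid\omega^\eta\in G\text{ for all }\eta\prec\xi\}
\]
is closed under $\xi\mapsto\xi+1$. Suppose that it is closed under $\xi\mapsto\xi+\omega^k$, and let $\xi\in J$. Induction on a strict set gives $\xi+\omega^k\cdot j\in J$ for all $j$, whence $\xi+\omega^{k+1}\in J$. Since $0\in J$, it follows that $\omega^k\in J$ for every standard $k$. So $\omega^\xi\in G$ for every exponent $\xi$ of $\alpha$, and finitely many applications of (ii) yield $\alpha\in G$.
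\end{proof}

\begin{theorem}\label{main1}
Let $\alpha<\varepsilon_0$. Then $\Unb\to\Lg_\alpha$ is a theorem of $\PA(P)$, and $\STA$ proves $\seq\EM$ and $\EM,\Unb\seq\Lg_\alpha$. However,
\[
\STA\text{ proves }\Unb\seq\Lg_\alpha\quad\text{if and only if}\quad\alpha<\omega^{\omega^\omega}.
\]
\end{theorem}

\begin{proof}
If $L_\alpha$ is provable, then $\|L_\alpha\|\sqsubseteq_e\emptyset$ for some $e<\omega^{\omega^\omega}$ by Lemma~\ref{cost}. Lemma~\ref{expensive} gives $\alpha\leq e^2\cdot2<\omega^{\omega^\omega}$. The remaining claims are Lemmas~\ref{classical} and~\ref{attained}.
\end{proof}

The letter $P$ can be dispensed with. By diagonalisation, there is a term $\tau(x)$ such that $\tau(n)$ denotes the code of the Truth-teller $T\tau(n)$. In the proof of Lemma~\ref{fixed}, start from the hypothesis which assigns $(\sem{Pn},\sem{\neg Pn})$ to $T\tau(n)$ and is otherwise empty. Since $O$ fixes these sets, they are reproduced at every stage, and the iteration is again increasing. Our arguments then apply with $T\tau(y)$ in place of $Py$. So theorems are lost already in the usual language of arithmetic and truth, and their classical proofs use no principle about truth.

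\section{Finite Schematic Extensions}\label{schemes}

Any particular missing theorem can of course be added as an axiom. We show that no finite set of schematic additions makes the truth-free theorems closed under classical consequence. To avoid depending on a format for rules, we allow principles stated in a classical metalanguage.

\begin{definition}
A \emph{scheme} is a classical first-order sentence $\sigma$, in $\Lang_0$ expanded by relation letters $Z_1,\dots,Z_r$, which is true in $\N$ under every interpretation of these letters. An $\STA$-model \emph{obeys} $\sigma$ if $\sigma$ is true in its arithmetical part whenever the $Z_j$ are interpreted by strict relations.
\end{definition}

The tuples at which a formula has value $1$ form a strict relation, and so do those at which it has value $0$. Schemes can therefore express the local validity of sound schematic metainferences of any finite level, with any mixture of strict and tolerant standards, with eigenvariables, and with rejected as well as accepted sequents. Finitely many schemes can be conjoined into one.

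\subsection{An upper bound}

We use one-sided $\omega$-logic \cite{Pohlers,Schwichtenberg}. Its sequents are finite sets of sentences in negation normal form, with closed terms identified with their values. A sequent is initial if it contains a true arithmetical literal or two complementary literals. There are the usual rules for $\land,\lor,\exists$, the $\omega$-rule for $\forall$, and Cut. Let $\omega_0(\xi):=\xi$ and $\omega_{k+1}(\xi):=\omega^{\omega_k(\xi)}$.

\begin{lemma}\label{upper}
Let $\sigma$ be a scheme which has the induction axiom for a unary $Z_1$ as a conjunct, and which has a cut-free $\omega$-derivation of height at most $\delta$, where $\delta$ is countably infinite. Then there is an ordinal $\delta^*$, smaller than the least $\varepsilon$-number above $\delta$, with the following property. In any notation system, if $|a|\geq\delta^*$, then some $\STA$-model obeys $\sigma$ and does not satisfy $L_a$.
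\end{lemma}

\begin{proof}
We first describe the models which obey $\sigma$ by a classical theory $\mathsf{K}$. Expand $\Lang_0$ by a predicate $R_\varphi$ for each $\Lang$-formula $\varphi(\bar x)$. We write $\at{\varphi}$ for the atom $R_\varphi(\bar x)$ and read it as ``$\varphi$ has value $1$''. The axioms of $\mathsf{K}$, in which free variables are allowed, are the following.
\begin{enumerate}
\item[(a)] The axioms of identity, stated for one argument at a time, and the formulas $\at{\varphi(t)}\leftrightarrow R_\varphi(t)$ for $\varphi$ among $Px,\neg Px,Tx,\neg Tx$.
\item[(b)] $\at{\varphi}\leftrightarrow\varphi$ for arithmetical literals $\varphi$, and $\at{\varphi}$ for $\varphi\in\mathsf{A}$.
\item[(c)] $\neg\at{\varphi}\lor\neg\at{\neg\varphi}$, and the equivalences corresponding to the nine clauses for compound sentences in \S\,\ref{graded}, such as
\[
\at{\varphi\land\psi}\leftrightarrow\at{\varphi}\land\at{\psi},\quad\at{\forall x\,\varphi}\leftrightarrow\forall x\,\at{\varphi},\quad\at{\neg\forall x\,\varphi}\leftrightarrow\at{\exists x\,\neg\varphi}.
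\]
\item[(d)] $\at{\theta}\to(\at{\chi}\leftrightarrow\at{\chi'})\land(\at{\neg\chi}\leftrightarrow\at{\neg\chi'})$ for each truth triple.
\item[(e)] All results of substituting atoms $\at{\varphi_j}$, with parameters, for the $Z_j$ in $\sigma$.
\end{enumerate}
Every model of $\mathsf{K}$ yields an $\STA$-model which obeys $\sigma$ and in which $\at{\varphi}$ has its intended meaning. The logical depth of the axioms is bounded by a number $k$ which depends only on $\sigma$.

Suppose that every $\STA$-model which obeys $\sigma$ satisfies $L_a$. Then $\mathsf{K}$ entails the sequent $\Lambda_a:=\{\neg\at{\Unb},\neg\at{\neg\Lg_a}\}$. By classical completeness and free-cut elimination \cite{Buss}, $\Lambda_a$ has a finite derivation from substitution instances of the axioms in which all cut formulas have depth at most $k$.

We transfer this derivation to an extension of $\omega$-logic, identifying $R_\varphi(\bar n)$ with $\at{\varphi(\bar n)}$. Say that a finite set $\Lambda$ of closed literals \emph{has cost} $e$ if it contains a true arithmetical literal or
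\[
\bigcap\{\sem{\varphi}\mid\neg\at{\varphi}\in\Lambda\}\sqsubseteq_e\bigcup\{\sem{\varphi}\mid\at{\varphi}\in\Lambda\}.
\]
We admit as initial every sequent which includes a set of literals of cost $\omega^2$, and we add two rules:
\[
\frac{\Lambda,\at{\varphi(n)}\quad\text{for all }n}{\Lambda,\at{\forall x\,\varphi}}
\qquad\qquad
\frac{\Lambda,\neg\at{\varphi(n)}\quad\text{for all }n}{\Lambda,\neg\at{\exists x\,\varphi}}
\]
where the side formulas $\Lambda$ are arbitrary.

Every closed instance of (a)--(d) now has a cut-free derivation of finite height. The quantifier-free ones decompose into initial sequents, by the definition of $\sem{\cdot}$ and Lemmas~\ref{fixed} and~\ref{laws}(4). In the two equivalences containing a quantifier, one direction follows from Lemma~\ref{laws}(1) by the $\omega$-rule, and the other from complementary literals by the rule for $\exists$ and a new rule. Closed instances of (e) have cut-free derivations of height at most $\delta$, obtained by substitution in the derivation of $\sigma$. Hence $\Lambda_a$ has a derivation of height less than $\delta+\omega$ whose cut formulas have depth at most $k$.

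The usual cut elimination procedure for $\omega$-logic \cite{Pohlers,Schwichtenberg} lowers a positive maximal depth of cut formulas by one, while raising the height from $\xi$ to at most $\omega^\xi$. It applies without change, because compound formulas occur only as side formulas in the new initial sequents and rules. So $\Lambda_a$ has a derivation of height at most $h:=\omega_k(\delta+\omega)$ with cuts on literals only. This derivation consists entirely of literals, and its only inferences are cuts and applications of the two new rules.

We claim that a sequent derived in this way with height at most $\xi$ has cost $\omega^{\omega^{\xi+1}}$. This is true of initial sequents. In the remaining cases the premises have cost $e:=\omega^{\omega^\xi}$ by the inductive hypothesis, and it suffices to show that the conclusion has cost $e^4$. We may assume that it contains no true arithmetical literal. For the new rules we apply Lemma~\ref{laws}(2) and~(3). In a cut on an arithmetical literal, the conclusion has the cost of the premise in which the cut literal is false. In a cut on $\at{\varphi}$, let $U$ and $W$ be the intersection and the union associated with the conclusion. Then $U\sqsubseteq_eW\cup\sem{\varphi}$ and $U\cap\sem{\varphi}\sqsubseteq_eW$, whence
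\[
U\sqsubseteq_eW\cup(U\cap\sem{\varphi})\sqsubseteq_eW.
\]
This proves the claim.

Thus $\|L_a\|\sqsubseteq_e\emptyset$ for $e=\omega^{\omega^{h+1}}$. By Lemma~\ref{expensive}, $|a|\leq e^2\cdot2<\omega^{\omega^{h+2}}$. The ordinal $\delta^*:=\omega^{\omega^{h+2}}$ does not depend on $a$, and it lies below every $\varepsilon$-number greater than $\delta$.
\end{proof}

\subsection{The failure of Cut}

Classical logic, by contrast, gets from $\sigma$ all the way to the next $\varepsilon$-number. To see this, we need three standard results.
\begin{enumerate}
\item[(F1)] For every sentence $\sigma$ in $\Lang_0$ expanded by $Z_1,\dots,Z_r$ there is a primitive recursive tree $\mathfrak{T}_\sigma$ with two properties. If it has no infinite branch, then it is the tree of a cut-free $\omega$-derivation of $\sigma$. And $\ACA$ proves that if it has an infinite branch, then some $Z_1,\dots,Z_r$ falsify $\sigma$.
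\item[(F2)] $\ACA$ proves that the Kleene--Brouwer ordering of a tree without infinite branches is a well-order \cite[Lemma~V.1.3]{Simpson}.
\item[(F3)] $\ACA$ proves that if $\prec$ is a well-order, then so is $\omega^\prec$, the lexicographic ordering of the finite $\prec$-nonincreasing sequences \cite{Hirst}.
\end{enumerate}
The tree in (F1) is Sch\"utte's tree of systematic proof search; see \cite[Ch.~5]{Pohlers}. Given an infinite branch, one makes $Z_j(\bar n)$ true just when $\neg Z_j(\bar n)$ occurs on it, and every sentence on the branch comes out false. The verification is an external induction on the finitely many subformulas of $\sigma$, so it is available in $\ACA$.

\begin{theorem}\label{main2}
For every scheme $\sigma$ there are a notation system and a notation $a$ such that:
\begin{enumerate}
\item $\Unb\to\Lg_a$ follows classically from $\PA(P)$ and the truth-free instances of $\sigma$;
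\item some $\STA$-model obeys $\sigma$ and does not satisfy $\Unb\seq\Lg_a$.
\end{enumerate}
Consequently, the truth-free sequents satisfied by all $\STA$-models which obey $\sigma$ are not closed under Cut on $\EM$.
\end{theorem}

\begin{proof}
We may assume that the induction axiom is a conjunct of $\sigma$, as this affects neither claim. Since $\sigma$ is a scheme, $\mathfrak{T}_\sigma$ is well-founded by (F1). Let $\delta$ be the maximum of $\omega$ and its height, and take $\delta^*$ from Lemma~\ref{upper}.

Let $\prec_0$ be the Kleene--Brouwer ordering of $\mathfrak{T}_\sigma$, and let $\prec_{n+1}$ be $\omega^{\prec_n}$. The order type $\gamma$ of $\prec_0$ exceeds the height of the tree. The order types $\omega_n(\gamma)$ of the $\prec_n$ therefore have as their supremum an $\varepsilon$-number greater than $\delta$, and hence greater than $\delta^*$. Choose $n\geq1$ and an element $a$ of $\prec_n$ with $|a|\geq\delta^*$. Code the least element of $\prec_n$ by $0$, and let $b[m]$ be the $\prec_n$-greatest member of $\{0\}\cup\{b'\leq m\mid b'\prec_nb\}$. This makes $\prec_n$ a notation system, and (2) holds by Lemma~\ref{upper}.

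For (1), take a model of $\PA(P)$ and the truth-free instances of $\sigma$, parameters being allowed. Together with its definable sets, it is a model of $\ACA$ in which no relations falsify $\sigma$. In this model $\mathfrak{T}_\sigma$ has no infinite branch by (F1), so $\prec_n$ is a well-order by (F2) and $n$ applications of (F3). By (\ref{wo}), $\Unb\to\Lg_a$ is true in it.

Finally, if $\EM$ has value $1$ in an $\STA$-model which obeys $\sigma$, then (1) applies to the truth-free part of that model. So all models which obey $\sigma$ satisfy $\EM,\Unb\seq\Lg_a$, as well as $\seq\EM$.
\end{proof}

It remains to draw the consequence for calculi. A \emph{schematic rule} is a single inference, in the format of \S\,\ref{calculus}, whose language is $\Lang_0$ expanded by predicate letters $Q_1,\dots,Q_r$. It is \emph{sound} if it holds in every $\ST$-model for this language whose arithmetical part is $\N$. Its instances are obtained by substituting $\Lang$-formulas for the $Q_j$, with parameters other than the eigenvariables, and then closing the resulting set of inferences. For example, (IND) and the rule of transfinite induction along any recursive well-order can be given by sound schematic rules.

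\begin{theorem}\label{main3}
Let $\mathcal{R}$ be the set of instances of finitely many sound schematic rules. Then there are a notation system and a notation $a$ such that $\STA+\mathcal{R}$ proves $\seq\EM$ and $\EM,\Unb\seq\Lg_a$, but does not prove $\Unb\seq\Lg_a$. In particular, its truth-free theorems are not those of any classical theory.
\end{theorem}

\begin{proof}
For each of the rules, consider the following statement: if $Z_j^+$ and $Z_j^-$ are disjoint for every $j$, then the rule holds when $Q_j$ has value $1$ on $Z_j^+$, value $0$ on $Z_j^-$, and value $\half$ elsewhere. Unfolding the valuation clauses turns this into a first-order sentence, which is a scheme because the rule is sound. Let $\sigma$ be the conjunction of these schemes, and take $a$ from Theorem~\ref{main2}. The inferences in $\mathcal{R}$ hold in every $\STA$-model which obeys $\sigma$. By Theorem~\ref{main2}(2) and Lemma~\ref{complete}, $L_a$ is not provable.

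Now take an $\STA$-model in which the inferences in $\mathcal{R}$ hold and $\EM$ has value $1$. Let $\lambda$ be a Liar sentence, which has value $\half$ in every $\STA$-model. If the truth-free formulas $\psi^+$ and $\psi^-$ define disjoint relations, then the formula
\[
\psi^+\lor(\lambda\land\neg\psi^-)
\]
has value $1$ on the first relation, value $0$ on the second, and value $\half$ elsewhere. Substituting such formulas into the rules, we see that all truth-free instances of $\sigma$ are true in the model. By Theorem~\ref{main2}(1), the model satisfies $L_a$. Hence $\EM,\Unb\seq\Lg_a$ is provable by Lemma~\ref{complete}, and $\seq\EM$ is provable by Lemma~\ref{classical}.
\end{proof}

Finiteness cannot be dropped from Theorem~\ref{main2}. Suppose that a truth-free sequent is true in $\N$ under every two-valued interpretation of $P$. Then it can itself be read as a scheme. In a model which obeys this scheme, the sequent is classically true once the value $\half$ of $P$ is replaced by $0$. Since this replacement changes no classical value of a formula, the model satisfies the sequent. Thus the models which obey \emph{all} schemes, among them the standard ones, jointly satisfy exactly these truth-free sequents, and this set is closed under Cut.

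\section{Conclusions and Open Problems}

In pure logic, $\ST$ and classical logic differ only over metainferences. Once induction is present, they differ over theorems, and the difference survives every finite schematic extension. The purely arithmetical theorems are not affected. What is affected is mathematics applied to a predicate which is not assumed to behave classically, and $\ST$ was designed for just such predicates. By Lemma~\ref{complete}, the loss cannot be blamed on the choice of logical rules, since the unprovable sequents have countermodels.

Our results also bear on the comparison, raised in \cite{PP}, between Henkin constants and $\epsilon$-terms in the absence of Cut. Henkin constants are parameters, so they create no new strict sets and leave our countermodels intact. Suppose instead that $\epsilon$-terms may contain variables bound from outside, that $\varphi(\epsilon_y\varphi)$ always has the value of $\exists y\,\varphi$, and that induction is extended to the new formulas. Then
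\[
\epsilon_y\bigl((y=0\land Px)\lor(y\neq0\land\neg Px)\bigr)=0
\]
is a two-valued predicate which agrees with $P$ wherever $P$ has a classical value. It yields a model of $\PA(P)$, so every theorem of $\PA(P)$ is satisfied. The two devices therefore come apart over arithmetic. Transparency cannot be extended to the new formulas, however, since the same construction applied to $T$ would produce a two-valued Liar.

We close with some questions that our methods do not settle.
\begin{itemize}
\item Which fragments of $\PA(P)$ are preserved in full? The ordinal $\omega^{\omega^\omega}$ is that of $\Sigma_2$-induction, but we do not know whether $\STA$ proves every classical consequence of $\Sigma_2$-induction for $P$.
\item Principles whose soundness depends on the meaning of $T$, such as global reflection, are not schematic in our sense. Is there a natural finite set of such principles which makes Cut admissible for truth-free sequents?
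\item Does Theorem~\ref{main3} have an analogue for set theory, with rules of Separation and Replacement in place of induction?
\end{itemize}

\end{document}
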